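\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\eop}{\ \rule{0.5em}{0.5em}}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\eop}
\newcommand{\ls}[1]{\langle #1\rangle}

\begin{document}
\title{QALYs, PALYs and healthy productive years:\\ an elementary proof of their characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen, Moreno-Ternero and \O sterdal (2024) showed that seven axioms characterize the evaluation of population health and productivity by a sum of transformed \textit{healthy productive years equivalents}. Their proof rests on Debreu's additive representation theorem. We give a short proof that uses no representation theorem. The characterizations of QALYs, PALYs and their hybrids follow from a still shorter argument, which also covers populations of two. One of them requires a correction.
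\end{abstract}

\section{Introduction}

A health intervention may change how long people live, how healthy they are and how much they can produce. Ranking interventions requires a rule for combining these effects, both within a life and across lives. Quality-adjusted life years (QALYs) and productivity-adjusted life years (PALYs) are two such rules. Both add up individual contributions, so an axiomatic defence of either has to explain where the sum comes from.

Hansen et al.\ (2024) offer such an explanation, extending work by \O sterdal (2005), Hougaard et al.\ (2013) and Moreno-Ternero et al.\ (2023). Their Theorem~10 says that seven axioms, called COMMON, hold exactly when distributions are ranked by $\sum_i g(f(d_i))$. Here $f(d_i)$ is the healthy productive years equivalent (HPYE) of individual $i$, and $g$ is continuous and strictly increasing.\footnote{Theorem numbers and comments refer to the arXiv version of their paper.} This is their main theorem: their other nine results are deduced from it, and Hansen et al.\ (2026) build on the same representation. The function $f$ is easy to obtain. The difficulty lies in the existence of $g$, for which they appeal to Debreu (1960).

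We prove the whole theorem, including that step, from elementary properties of the real line. The idea is as follows. Consider healthy and fully productive individuals, and fix $e>0$. Starting at $s_0=0$, choose $s_{k+1}$ so that the pair of lifetimes $\ls{s_{k+1},0}$ is exactly as good as $\ls{s_k,e}$. A third individual can then hold the $e$ years while they pass from one person to another:
\[
\ls{s_{j+1},s_k,0}\sim\ls{s_j,s_k,e}\sim\ls{s_j,s_{k+1},0}.
\]
Thus, on this ladder of lifetimes, only the sum of the indices matters. Halving the step repeatedly yields $g$. The other characterizations do not need the ladder at all, because their axioms allow all equivalent years to be handed to one individual.

Several ingredients are classical. Ladders are the \textit{standard sequences} of measurement theory (H\"older, 1901; Krantz et al., 1971), and refining them by bisection is the method of Wakker (1989, Chapter~III). Wakker (1991) shows how much the theory simplifies on equally spaced sets. Building an additive welfare scale from equal increments goes back to Fleming (1952), and using a third coordinate to obtain cancellation properties is standard since Debreu (1960). Our construction of $f$ is that of Hansen et al.\ (2024) and their predecessors. What we contribute is an arrangement of these ideas in which anonymity and the zero lifetime make several stages of the general theory unnecessary.

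Section~2 sets out the model. Sections~3 and~4 state the characterizations in increasing order of generality, ending with the main one, Theorem~\ref{main}. Section~5 compares the proofs and gives two counterexamples, and Section~6 concludes. The proofs are in the Appendix.

\section{Preliminaries}

The population is $N=\{1,\dots,n\}$, with $n\ge2$. A \textit{profile} is a triple $(a,p,t)\in A\times[0,1]\times\mathbb{R}_+$ of health, productivity and lifetime. The set $A$ is arbitrary and contains a state $a_\ast$, full health. A \textit{distribution} $d$ assigns a profile $d_i=(a_i,p_i,t_i)$ to each $i\in N$. Social preferences are a complete and transitive relation $\succsim$ on distributions. A function $E$ \textit{represents} them if $d\succsim d'\Leftrightarrow E[d]\ge E[d']$.

\subsection{COMMON axioms}

All the axioms in this paper are those of Hansen et al.\ (2024). COMMON stands for the following seven, each required for all distributions and all individuals.

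\medskip\noindent\textbf{ANON}: Permuting the profiles gives an indifferent distribution.

\medskip\noindent\textbf{SEP}: If two distributions agree outside $S\subset N$, their ranking does not depend on the common profiles outside $S$.

\medskip\noindent\textbf{CONT}: With $a_1,\dots,a_n$ held fixed, the sets $\{d:d\succsim d'\}$ and $\{d:d'\succsim d\}$ are closed in the variables $(p_i,t_i)_{i\in N}$.

\medskip\noindent\textbf{ZERO}: If $t_i=0$, changing $a_i$ and $p_i$ gives an indifferent distribution.

\medskip\noindent\textbf{FHPS}: Changing $a_i$ to $a_\ast$, or $p_i$ to $1$, gives a weakly better distribution.

\medskip\noindent\textbf{LMFHP}: If $(a_i,p_i)=(a_\ast,1)$, raising $t_i$ gives a strictly better distribution.

\medskip\noindent\textbf{PLD}: Changing $t_i$ to $0$ gives a weakly worse distribution.

\section{QALYs, PALYs and compromises between them}

A \textit{weight function} is a map $w:A\times[0,1]\to\mathbb{R}$, continuous in $p$, such that $w(a_\ast,1)=1$ and $0\le w(a,p)\le\min\{w(a_\ast,p),w(a,1)\}$. It defines the evaluation function
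\begin{equation}\label{Ew}
E^w[d]=\sum_{i=1}^n w(a_i,p_i)\,t_i .
\end{equation}
Three groups of axioms single out particular weights.

\medskip\noindent\textbf{Time invariance} at $(a,p)$: If two individuals both have health $a$ and productivity $p$, it is indifferent which of them receives $c>0$ more years. \textbf{TIFHP} requires this at $(a_\ast,1)$, \textbf{TICHFP} at each $(a,1)$, \textbf{TIFHCP} at each $(a_\ast,p)$, and \textbf{TICHP} at each $(a,p)$.

\medskip\noindent\textbf{Productivity invariance}: If $t_i=t_j$, $c>0$ and $p_i+c,p_j+c\le1$, it is indifferent whether $p_i$ or $p_j$ rises by $c$. \textbf{PIFHCT} requires this when $a_i=a_j=a_\ast$, \textbf{PICHT} when $a_i=a_j$, and \textbf{PICT} always.

\medskip\noindent\textbf{Independence}: An indifferent distribution results from changing $p_i$ (\textbf{PI}), from changing $a_i$ (\textbf{HI}), or from changing $t_i$ when $p_i=0$ (\textbf{TIUP}).

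\medskip
In the table, $q,q':A\to[0,1]$ equal $1$ at $a_\ast$, the function $v:[0,1]\to[0,1]$ is continuous with $v(1)=1$, and $\delta\in[0,1]$.

\begin{center}\small
\begin{tabular}{|c|l|l|l|}\hline
 & Family & $w(a,p)$ & Axioms\\ \hline
1 & QALY & $q(a)$ & PI, TICHFP\\
2 & generalized PALY & $v(p)$ & HI, TIFHCP\\
3 & affine PALY & $\delta+(1-\delta)p$ & those of row 2, PIFHCT\\
4 & PALY & $p$ & those of row 3, TIUP\\
5 & PQALY & $q(a)p$ & TICHP, PICHT, TIUP\\
6 & affine in $p$ & $(1-p)\delta q(a)+p\,q'(a)$, & TICHP, PICHT\\
  & & \quad with $\delta q\le q'$ & \\
7 & QALY-PALY & $\delta q(a)+(1-\delta)p$ & TICHP, PICT\\ \hline
\end{tabular}
\end{center}

\begin{theorem}\label{rows}
For each row of the table, these statements are equivalent:
\begin{enumerate}
\item Some $E^w$, with $w$ of the form in that row, represents $\succsim$.
\item COMMON and the axioms in that row hold.
\end{enumerate}
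\end{theorem}

Rows 1--5 and 7 are the theorems with those numbers in Hansen et al.\ (2024). Row~6 corrects their Theorem~6, as Example~\ref{six} explains.

\section{More general evaluation functions}

The whole family (\ref{Ew}) is the subject of their Theorem~8.

\begin{theorem}\label{weights}
These statements are equivalent:
\begin{enumerate}
\item $E^w$ represents $\succsim$ for some weight function $w$.
\item COMMON and TICHP hold.
\end{enumerate}
\end{theorem}

We now drop linearity in time. An \textit{HPYE function} is a real function $f$ on profiles, continuous in $(p,t)$, such that
\begin{equation}\label{f}
f(a_\ast,1,t)=t,\qquad 0\le f(a,p,t)\le\min\{f(a_\ast,p,t),f(a,1,t)\}.
\end{equation}
A \textit{generalized HPYE evaluation function} has the form
\begin{equation}\label{Eg}
E^g[d]=\sum_{i=1}^n g(f(d_i)),
\end{equation}
where $f$ is an HPYE function and $g:\mathbb{R}_+\to\mathbb{R}$ is continuous and strictly increasing. The two further requirements in the original definition follow from (\ref{f}): we have $f(a,p,t)\le t$, and $E^g$ takes the same value at $d$ and at $[(a_\ast,1,f(d_i))_{i\in N}]$.\footnote{The identity $f(a_\ast,1,t)=t$ is used in the proof of Hansen et al.\ (2024) and is stated in Hansen et al.\ (2026). It has to be read as part of the definition, since otherwise $f\equiv0$ would admit total indifference.}

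The case where $g$ is the identity is their Theorem~9.

\begin{theorem}\label{sum}
These statements are equivalent:
\begin{enumerate}
\item $\sum_i f(d_i)$ represents $\succsim$ for some HPYE function $f$.
\item COMMON and TIFHP hold.
\end{enumerate}
\end{theorem}

The main result is their Theorem~10.

\begin{theorem}\label{main}
For $n\ge3$, these statements are equivalent:
\begin{enumerate}
\item A generalized HPYE evaluation function (\ref{Eg}) represents $\succsim$.
\item COMMON holds.
\end{enumerate}
\end{theorem}

The condition $n\ge3$ is implicit in the original, as Debreu's theorem requires three essential coordinates. Example~\ref{two} shows that the statement is false for $n=2$.\footnote{For a single individual, Lemma~\ref{hpye} in the Appendix already gives the representation, with $g$ the identity.}

\section{Discussion}

A complete proof of Theorem~\ref{main} along the existing lines includes a proof of a general additive representation theorem. Debreu (1960) starts from a continuous utility function, applies the Thomsen--Blaschke theorem on webs of curves to two coordinates, and extends the result to the whole product. Krantz et al.\ (1971) reduce the problem to a theorem of H\"older's type, after which continuity needs a separate argument (Wakker, 1988). The proof closest to ours, in Wakker (1989), derives a hexagon condition, builds a grid from standard sequences on two coordinates, proves by induction that it is equally spaced, and refines it. It must also handle extreme points and the remaining coordinates. The recent formalization work of Li et al.\ (2026) in this area likewise passes through the calibration of coordinates and the gluing of pairwise representations.

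The proof in the Appendix saves work in three places. First, anonymity lets one ladder serve everyone, so there are no separate scales to calibrate. Second, the three-person exchange applies to any two rungs, however far apart. It gives additivity for all $n$ individuals at once, with no hexagon condition and no extension from two coordinates to $n$. Third, every ladder starts at the least lifetime, and a sufficiently fine ladder passes any given lifetime. Hence there are no local representations to glue and no boundary to treat afterwards.

Theorems \ref{rows}--\ref{sum} are simpler still. They were originally deduced by producing $g$ and then solving functional equations. Here $g$ is never constructed, which is why they hold for two individuals although Theorem~\ref{main} does not.

\begin{example}\label{two}\upshape
Let $n=2$ and $E[d]=t_1+t_2+\min\{t_1,t_2\}$. COMMON holds; in particular, SEP holds because $E$ depends only on the two lifetimes and is strictly increasing in each. At full health and productivity, $\ls{3,0}\sim\ls{1,1}$ and $\ls{5,0}\sim\ls{3,1}$. A representation (\ref{Eg}) would give $g(3)-g(1)=g(1)-g(0)=g(5)-g(3)$, and hence $\ls{5,1}\sim\ls{3,3}$. But $E$ equals $7$ at the first pair and $9$ at the second.
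\end{example}

Finally, Theorem~6 of Hansen et al.\ (2024) asserts that the axioms of row~6 force $w(a,p)=\delta q(a)+(1-\delta)r(a)p$, with $0\le r\le r(a_\ast)=1$. These are the members of row~6 whose slope in $p$ is greatest at full health. FHPS, however, compares the levels of $w$ across health states, not its slopes.

\begin{example}\label{six}\upshape
Suppose $A\ne\{a_\ast\}$. Let $w(a_\ast,p)=1$, and $w(a,p)=p$ for $a\ne a_\ast$. Then $E^w$ satisfies COMMON, TICHP and PICHT. Productivity is irrelevant at full health, so a representation of the asserted form would need $\delta=1$. Productivity would then be irrelevant in every health state, which it is not.
\end{example}

\section{Concluding remarks}

The argument uses anonymity and a least lifetime, so it does not replace Debreu's theorem on general product spaces. Within this model it also shows how $g$ can be elicited. Normalize $g(0)=0$ and $g(1)=1$. Locating a lifetime between two consecutive rungs of the ladder obtained after $m$ halvings determines its value to within $2^{-m}$. Every question put to the planner involves two individuals, and the third is needed only to show that the answers are consistent.

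\appendix
\section*{Appendix}

We first reduce profiles to lifetimes, and then prove the theorems from the most general to the most specific.

\subsection*{Lists and equivalent lifetimes}

Assume COMMON. For lists $x,y$ of $k\le n$ profiles, write $x\succsim y$ if this holds after both are completed by the same $n-k$ profiles. By SEP the choice of those profiles is immaterial, and the relation inherits completeness, transitivity and CONT. In a list, a number $t$ stands for $(a_\ast,1,t)$. We use three rules.

\begin{itemize}
\item[(R1)] A comparison is unaffected by reordering either list, or by adding or cancelling a common entry, as long as lengths stay at most $n$. This is ANON and SEP, and we use it without mention.
\item[(R2)] Raising a number in a list gives a strictly better list. This is LMFHP.
\item[(R3)] If a list of numbers $x(t)$ depends continuously on $t\in[\alpha,\beta]$, and $x(\alpha)\precsim y\precsim x(\beta)$, then $x(t)\sim y$ for some $t\in[\alpha,\beta]$. Indeed, the sets $\{t:x(t)\precsim y\}$ and $\{t:x(t)\succsim y\}$ are nonempty, are closed by CONT, and cover the interval, so they meet.
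\end{itemize}

\begin{lemma}\label{hpye}
Under COMMON, there is an HPYE function $f$ such that $d\sim\ls{f(d_1),\dots,f(d_n)}$ for each $d$.
\end{lemma}

\begin{proof}
For a profile $z=(a,p,t)$, ZERO, PLD and FHPS give
\[
\ls{0}\sim\ls{(a,p,0)}\precsim\ls{z}\precsim\ls{(a_\ast,p,t)}\precsim\ls{t}.
\]
By (R3) and (R2), a unique number $f(z)\ge0$ satisfies $\ls{z}\sim\ls{f(z)}$, and $f$ represents $\succsim$ on single profiles. Uniqueness and FHPS give (\ref{f}). For fixed $a$ and $s\ge0$, the conditions $f(z)\ge s$ and $f(z)\le s$ mean $\ls{z}\succsim\ls{s}$ and $\ls{z}\precsim\ls{s}$. They define closed sets by CONT, so $f$ is continuous in $(p,t)$. Finally, replace the profiles in $d$ by their equivalents one at a time.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Suppose (\ref{Eg}) represents $\succsim$. The form of the sum gives ANON and SEP, and the continuity of $f$ and $g$ gives CONT. As $g$ is strictly increasing, (\ref{f}) gives LMFHP and FHPS, and $f(a,p,0)=0\le f(a,p,t)$ gives ZERO and PLD. This direction holds for every $n$.

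Conversely, assume COMMON and $n\ge3$. By Lemma~\ref{hpye}, it suffices to find a continuous, strictly increasing $g$ such that $G(x)=\sum_i g(x_i)$ represents $\succsim$ on lists $x\in\mathbb{R}_+^n$.

For $e>0$, define the \textit{$e$-ladder} by $s_0=0$ and
\[
\ls{s_{k+1},0}\sim\ls{s_k,e},
\]
stopping at $s_k$ if no such $s_{k+1}$ exists. By (R2), its \textit{rungs} $s_k$ are uniquely determined and strictly increasing.

\medskip\noindent\textit{Step 1. On a ladder, only the sum of the indices matters:}
\begin{equation}\label{count}
\ls{s_{k_1},\dots,s_{k_n}}\succsim\ls{s_{l_1},\dots,s_{l_n}}
\iff \sum_i k_i\ge\sum_i l_i .
\end{equation}
Whenever $s_{j+1}$ and $s_{k+1}$ exist,
\[
\ls{s_{j+1},s_k,0}\sim\ls{s_j,s_k,e}\sim\ls{s_j,s_{k+1},0},
\]
so $\ls{s_{j+1},s_k}\sim\ls{s_j,s_{k+1}}$. Now, as long as $k_i>l_i$ and $k_j<l_j$ for some $i,j$, lower $k_i$ by one and raise $k_j$ by one. This move uses only existing rungs, gives an indifferent list, preserves $\sum_i k_i$ and reduces $\sum_i|k_i-l_i|$. When no move is left, one list weakly dominates the other in every entry, and (R2) gives (\ref{count}).

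\medskip\noindent\textit{Step 2. The step can be halved.}
As $\ls{0,0}\prec\ls{e,0}\prec\ls{e,e}$, (R3) gives $e'\in(0,e)$ with $\ls{e',e'}\sim\ls{e,0}$. Let $(s'_k)$ be the $e'$-ladder. We claim that $s'_{2k}$ exists and equals $s_k$ whenever $s_k$ exists. This is clear for $k=0$. Suppose it holds for $k$, and that $s_{k+1}$ exists. Since
\[
\ls{s_k,0}\prec\ls{s_k,e'}\prec\ls{s_k,e}\sim\ls{s_{k+1},0},
\]
the rung $s'_{2k+1}$ exists by (R3). Then
\[
\ls{s'_{2k+1},e',0}\sim\ls{s_k,e',e'}\sim\ls{s_k,e,0}\sim\ls{s_{k+1},0,0},
\]
and cancelling a zero shows that $s'_{2k+2}=s_{k+1}$.

\medskip
Put $e_0=1$ and $e_{m+1}=(e_m)'$. Let $R$ be the set of rungs of all the $e_m$-ladders.

\medskip\noindent\textit{Step 3. $R$ is dense in $\mathbb{R}_+$.}
The $e_m$ decrease to a limit $\bar e\ge0$. From $\ls{\bar e,\bar e}\precsim\ls{e_{m+1},e_{m+1}}\sim\ls{e_m,0}$, CONT gives $\ls{\bar e,\bar e}\precsim\ls{\bar e,0}$, so $\bar e=0$.

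Let $0\le\alpha<\beta$. By (R2) and CONT, $\ls{\alpha,e_m}\prec\ls{\beta,0}$ for some $m$. Each rung $s_k\le\alpha$ of the $e_m$-ladder then satisfies $\ls{s_k,0}\prec\ls{s_k,e_m}\prec\ls{\beta,0}$, so by (R3) it has a successor smaller than $\beta$. If no rung lay in $(\alpha,\beta)$, the ladder would therefore be infinite and increase to a limit $\bar s\le\alpha$. From $\ls{s_k,e_m}\sim\ls{s_{k+1},0}\precsim\ls{\bar s,0}$, CONT would give $\ls{\bar s,e_m}\precsim\ls{\bar s,0}$, contradicting (R2).

\medskip\noindent\textit{Step 4. The function $g$.}
Give rung $k$ of the $e_m$-ladder the value $g(s_k)=k/2^m$. By Step~2 this is well defined on $R$, and any finitely many points of $R$ lie on one ladder. So $g$ is strictly increasing on $R$ and, by (\ref{count}), $G$ represents $\succsim$ on $R^n$. Moreover, $g(R)$ contains every nonnegative dyadic rational below any of its elements.

Extend $g$ to $\mathbb{R}_+$ by $g(t)=\sup\{g(s):s\in R,\ s\le t\}$. By Step~3, $g$ is finite and strictly increasing. It is continuous, since a jump would omit one of those dyadic rationals.

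Let $x,y\in\mathbb{R}_+^n$. Suppose $G(x)>G(y)$. As $g$ is continuous and $R$ is dense and contains $0$, there are $x',y'\in R^n$ with $x'\le x$, $y'\ge y$ and $G(x')>G(y')$. Hence $x\succsim x'\succ y'\succsim y$. Suppose next that $G(x)=G(y)$. By the case just treated, raising $x_1$ by any positive amount gives a list better than $y$, so $x\succsim y$ by CONT. Symmetrically, $y\succsim x$. Thus $G$ represents $\succsim$.\eop

\subsection*{Proof of Theorem \ref{sum}}

The representation implies COMMON by the first paragraph of the previous proof, and TIFHP because $f(a_\ast,1,t)=t$. Conversely, TIFHP gives $\ls{s,t}\sim\ls{s+t,0}$. So, by Lemma~\ref{hpye},
\[
d\sim\ls{f(d_1),\dots,f(d_n)}\sim\ls{\textstyle\sum_i f(d_i),0,\dots,0},
\]
and (R2) concludes.\footnote{Hansen et al.\ (2024) also pool years on one individual, in the proof of their Theorem~8, but only after obtaining the additive representation.}\eop

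\subsection*{Proof of Theorem \ref{weights}}

We use a familiar fact. A continuous function $h$ on $[0,1]$ or $\mathbb{R}_+$ is affine if and only if
\begin{equation}\label{aff}
h(x+c)+h(y)=h(x)+h(y+c)
\end{equation}
whenever $c>0$ and all four arguments are in its domain. Affine functions clearly satisfy (\ref{aff}). Conversely, $y=x+c$ gives $2h(x+c)=h(x)+h(x+2c)$. On any interval $[0,b]$ in its domain, $h$ therefore agrees with its chord at the dyadic multiples of $b$, and by continuity everywhere.

If $w$ is a weight function, then $w(a,p)t$ is an HPYE function, so $E^w$ satisfies COMMON. It satisfies TICHP by linearity in time. Conversely, TICHP includes TIFHP, so $\sum_i f(d_i)$ represents $\succsim$ by Theorem~\ref{sum}. TICHP now says that each $f(a,p,\cdot)$ satisfies (\ref{aff}). As $f(a,p,0)=0$, we get $f(a,p,t)=w(a,p)t$, where $w(a,p)=f(a,p,1)$. This is a weight function because $f$ is an HPYE function.\eop

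\subsection*{Proof of Theorem \ref{rows}}

Every formula in the table defines a weight function. The axioms of every row imply TICHP, because PI allows productivities to be set to $1$ and HI allows health states to be set to $a_\ast$. By Theorem~\ref{weights}, we may thus assume in both directions that some $E^w$ represents $\succsim$, and that COMMON and all the time invariance axioms hold. Substituting $E^w$ in the remaining axioms and using (\ref{aff}) gives the following equivalences.

\begin{center}
\begin{tabular}{lcl}
PI & $\Leftrightarrow$ & $w$ does not depend on $p$;\\
HI & $\Leftrightarrow$ & $w$ does not depend on $a$;\\
TIUP & $\Leftrightarrow$ & $w(a,0)=0$ for each $a$;\\
PIFHCT & $\Leftrightarrow$ & $w(a_\ast,\cdot)$ is affine;\\
PICHT & $\Leftrightarrow$ & each $w(a,\cdot)$ is affine;\\
PICT & $\Leftrightarrow$ & the $w(a,\cdot)$ are affine with a common slope.
\end{tabular}
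\end{center}

Each formula meets the conditions of its row. For the converse, rows 1 and 2 are immediate. For the others, put $\delta=w(a_\ast,0)$ and $q'(a)=w(a,1)$. As $0\le w(a,0)\le\delta$, we can write $w(a,0)=\delta q(a)$, taking $q\equiv1$ if $\delta=0$. Both $q$ and $q'$ map into $[0,1]$ and equal $1$ at $a_\ast$, and $\delta q\le q'$. In rows 3--7 each $w(a,\cdot)$ is affine, so
\[
w(a,p)=(1-p)\,\delta q(a)+p\,q'(a).
\]
This is row~6. HI reduces it to $\delta+(1-\delta)p$, which is row~3. TIUP gives $\delta=0$, and hence rows 4 and 5. Under PICT every slope equals the slope $1-\delta$ at $a_\ast$, which gives row~7.\eop

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Debreu, G. (1960). Topological methods in cardinal utility theory. In K.J. Arrow, S. Karlin and P. Suppes (eds.), \textit{Mathematical Methods in the Social Sciences}, Stanford University Press, 16--26.
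\item Fleming, M. (1952). A cardinal concept of welfare. \textit{Quarterly Journal of Economics} 66, 366--384.
\item Hansen, K.S., Moreno-Ternero, J.D., \O sterdal, L.P. (2024). Productivity and quality-adjusted life years: QALYs, PALYs and beyond. arXiv:2404.04121.
\item Hansen, K.S., Moreno-Ternero, J.D., \O sterdal, L.P. (2026). Integrating equity and productivity in health evaluation. arXiv:2605.01763.
\item H\"older, O. (1901). Die Axiome der Quantit\"at und die Lehre vom Mass. \textit{Berichte der S\"achsischen Gesellschaft der Wissenschaften zu Leipzig, Math.-Phys.\ Classe} 53, 1--64.
\item Hougaard, J.L., Moreno-Ternero, J.D., \O sterdal, L.P. (2013). A new axiomatic approach to the evaluation of population health. \textit{Journal of Health Economics} 32, 515--523.
\item Krantz, D.H., Luce, R.D., Suppes, P., Tversky, A. (1971). \textit{Foundations of Measurement}, Vol.~I. Academic Press.
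\item Li, J., Tsetlin, I., Wang, F. (2026). A kernel-clean Lean mechanization of Classical Lottery in Action and the Wakker--Debreu--Koopmans representation layer. arXiv:2606.08902.
\item Moreno-Ternero, J.D., Platz, T.T., \O sterdal, L.P. (2023). QALYs, DALYs, and HALYs: a unifying framework for the evaluation of population health. \textit{Journal of Health Economics} 87, 102714.
\item \O sterdal, L.P. (2005). Axioms for health care resource allocation. \textit{Journal of Health Economics} 24, 679--702.
\item Wakker, P.P. (1988). The algebraic versus the topological approach to additive representations. \textit{Journal of Mathematical Psychology} 32, 421--435.
\item Wakker, P.P. (1989). \textit{Additive Representations of Preferences}. Kluwer.
\item Wakker, P.P. (1991). Additive representation for equally spaced structures. \textit{Journal of Mathematical Psychology} 35, 260--266.
\end{list}

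\end{document}
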